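\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
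\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Behrend weights and periods of Du Val surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rank one torsion-free sheaves on an ample surface with Du Val
singularities in a Calabi--Yau threefold. We prove that their count,
weighted by the Behrend function, is G\"ottsche's series times a theta
series of multiplicities defined by periods. This correspondence was
proposed by Sheshmani, who proved it in type $A$ and for the trivial
reflexive hull in type $D_4$. Our proof covers every ADE type and every
hull, and the linear system need not be versal. As an application we
obtain a closed formula, uniform in the type, for the Euler
characteristics of the punctual Hilbert schemes of an ADE surface weighted
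by the Behrend function of $\Hilb^n(\cc^3)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth projective threefold with $H^1(\OO_X)=0$ and a nowhere
vanishing holomorphic $3$-form $\Omega$. Three kinds of numbers are
attached to the rank one sheaves on an ample surface $S\subset X$:
\begin{itemize}
\item \emph{Topological counts}: the Euler characteristics of the Hilbert
schemes of points of $S$.
\item \emph{Donaldson--Thomas counts}: Euler characteristics weighted by
the Behrend function of the moduli space of sheaves on $X$ (see
\cite{Th,Be}).
\item \emph{Noether--Lefschetz counts}: the multiplicities with which
integral classes become of type $(1,1)$ as $S$ moves in its linear system.
\end{itemize}
On a smooth surface a rank one torsion-free sheaf is a line bundle
tensored with an ideal of points, and the second count factors into the
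other two. This factorization lies behind the modularity predicted for
D4--D2--D0 invariants \cite{GSY,DM}; see \cite{GS,GST} for mathematical
results.

Suppose now that $S$ has Du Val singularities. The topological count is
given by a formula of Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS}, proved
in all types by Nakajima \cite{Na}. The weighted count differs from it,
because the Behrend function of $\Hilb^n(\cc^3)$ is not constant
\cite{JKS}, even on subschemes of a nodal surface \cite{Ji,Sh}.

Sheshmani \cite[Section 11]{Sh} conjectured that the factorization
nevertheless survives, once the Noether--Lefschetz multiplicities at a
singular surface are defined through characteristic cycles. He calls this
the \emph{Behrend-weighted McKay correspondence}. For hyperplane sections
of a general quintic, which form a versal family, he proved it for all
reflexive hulls at points of type $A$ using a torus action, and for the
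trivial hull at points of type $D_4$ using an explicit potential. The types
$D_r$ with $r\ge5$, the types $E_6,E_7,E_8$, and the remaining hulls in
type $D_4$ are left open in \cite[Section 13]{Sh}.

We prove the correspondence in all these cases, in the self-contained form
given below. The method needs no description of the Behrend function at
individual sheaves. After one point is removed from $X$, every class in
$H^2(\OO_S)$ comes from a holomorphic gerbe on the threefold. Sheaves
twisted by these gerbes form a space over the cotangent bundle of the
linear system, and Brieskorn's simultaneous resolution identifies its main
components. We then degenerate the obstruction cone of the untwisted
moduli space until only these components contribute.

\subsection{The main results}
Let $L$ be an ample line bundle on $X$ such that $|L|$ has a smooth member.
Let $B\subset|L|$ be the open set of surfaces with at worst Du Val
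singularities, $b=\dim B$, and $\cS\to B$ the universal surface. A
superscript $\circ$ will denote the part lying over smooth surfaces. For
$t\in B$, Kodaira vanishing and Serre duality give
\[
H^1(\OO_{S_t})=0,\qquad T_tB=H^0(K_{S_t}),\qquad T^*_tB=H^2(\OO_{S_t}).
\]
Let $M$ be the moduli scheme of sheaves on $X$ that are torsion-free of
rank one on some $S_t$. They are stable, and the support map
$\pi:M\to B$ is projective once the Hilbert polynomial is fixed. Write
$\nu_M$ for the Behrend function.

Fix a point $0\in B$, put $S=S_0$, and from now on shrink $B$ to an analytic
neighbourhood of $0$ whenever necessary. Let $\tS\to S$ be the minimal
resolution. Its exceptional curves define a root system with Cartan space
$\hh$ and Weyl group $W$. The deformation of the singular points gives a
map $B\to\hh/W$, and over $\tB=B\times_{\hh/W}\hh$ there is a simultaneous
resolution $\widetilde{\cS}\to\tB$ \cite{Sl}. Each
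$\gamma\in H^2(\tS,\zz)$ therefore defines a finite map
\[
\sigma_\gamma:\tB\longrightarrow T^*B,\qquad
\lambda\longmapsto\gamma^{0,2}\in H^2(\OO_{\tS_\lambda}).
\]
Scaling the fibres of $T^*B$ produces a conic Lagrangian cycle, which is
the characteristic cycle of a constructible function $\varphi_\gamma$ on
$B$:
\begin{equation}\label{eq:phi}
\CC(\varphi_\gamma)=\lim_{\varepsilon\to0}\varepsilon^{-1}\cdot
\sigma_{\gamma*}[\tB].
\end{equation}
We call $\varphi_\gamma$ the \emph{period multiplicity} of $\gamma$.

Let $P$ be a reflexive sheaf of rank one on $S$. Its subsheaves of
colength $n$ form an open and closed subset $N_{P,n}$ of $\pi^{-1}(0)$.
This is the fibre of an open and closed subspace $M_{P,n}\subset M$, proper
over $B$. Let $\Gamma(P)\subset\Pic\tS$ be the set of line bundles that
agree with $P$ over the smooth locus of $S$, and put
$d(\gamma)=\chi(P)-\chi(\gamma)$. The set $\Gamma(P)$ is a coset of the
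root lattice, and only finitely many of its elements have
$d(\gamma)\le n$.

\begin{thm}\label{thm:main}
For every $P$ and $n\ge0$ we have, near $0\in B$,
\[
\pi_*\bigl(\nu_M|_{M_{P,n}}\bigr)=\frac1{|W|}\sum_{\gamma\in\Gamma(P)}
\chi\bigl(\Hilb^{n-d(\gamma)}(\tS)\bigr)\,\varphi_\gamma .
\]
\end{thm}

Evaluating at $0$ and using G\"ottsche's formula \cite{Go} gives the
correspondence.

\begin{cor}\label{cor:main}
\[
\sum_{n\ge0}\chi(N_{P,n},\nu_M)\,q^n=\prod_{k\ge1}(1-q^k)^{-\chi(\tS)}\cdot
\frac1{|W|}\sum_{\gamma\in\Gamma(P)}\varphi_\gamma(0)\,q^{d(\gamma)}.
\]
\end{cor}

For the trivial hull in a versal family we compute the right side
completely. Let $R$ be an irreducible ADE root system of rank $r$, with
Coxeter number $h$, Weyl group $W$ and root lattice $Q\subset\hh$,
normalized by $(\alpha,\alpha)=2$. A \emph{flat} is an intersection
$V\subset\hh$ of reflecting hyperplanes. Let $\mu(V)=\mu(\hh,V)$ be the
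M\"obius function of the lattice of flats. For a sublattice $Q'\subset Q$
put $\Theta_{Q'}=\sum_{v\in Q'}q^{(v,v)/2}$. Let $S_R\subset\cc^3$ be the
singularity of type $R$, and $\Hilb^n_0(S_R)$ its punctual Hilbert scheme.

\begin{thm}\label{thm:hilb}
For every ADE type,
\[
\sum_{n\ge0}\chi\bigl(\Hilb^n_0(S_R),\nu_{\Hilb^n(\cc^3)}\bigr)(-q)^n
=\theta_R(q)\prod_{k\ge1}(1-q^k)^{-r-1},
\]
where
\[
\theta_R(q)=\frac1{|W|}\sum_{V\ \mathrm{flat}}
\mu(V)\,(h+1)^{\dim V}\,\Theta_{Q\cap V^\perp}(q).
\]
\end{thm}

The lattices $Q\cap V^\perp$ are the root lattices of the parabolic
subsystems of $R$. Thus $\theta_R$ is a sum of modular forms of weights
$0,\frac12,\dots,\frac r2$, whereas the numerator of the topological series
is a single theta function. The weighted series in types $A$ and $D_4$ were
determined in \cite{Sh}. The period side at the other points is treated
there under an additional hypothesis on Hodge loci. We use no result of
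\cite{Sh} in the proofs.

\subsection{Outline}
Section \ref{sec:cc} fixes conventions on characteristic cycles.

Section \ref{sec:twisted} constructs the moduli space of twisted sheaves
and describes its components and obstructions.

Section \ref{sec:cone} degenerates the obstruction cone and proves Theorem
\ref{thm:main}.

Section \ref{sec:roots} computes the period multiplicities of vanishing
cycles and proves Theorem \ref{thm:hilb}.

Section \ref{sec:example} works out type $D_5$ and compares the formula
with earlier calculations.

\section{Characteristic cycles and periods}\label{sec:cc}

\subsection{Conventions}
We work with complex spaces and Borel--Moore homology. On a manifold $U$,
the map $\CC$ identifies constructible functions with conic Lagrangian
cycles in $T^*U$. It is normalized by
$\CC((-1)^{\dim Z}\mathrm{Eu}_Z)=[T_Z^*U]$ and is compatible with external
products. For a proper map $f:U\to U'$, the cycle $\CC(f_*\alpha)$ is
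obtained from $\CC(\alpha)$ by refined pullback and pushforward along
\begin{equation}\label{eq:push}
T^*U\longleftarrow U\times_{U'}T^*U'\longrightarrow T^*U'.
\end{equation}
The resulting support is isotropic, so the resulting class is of top degree
and is a cycle \cite[Chapter IX]{KS}.

The limit of an analytic family of cycles $Z_\varepsilon$ is the
intersection of the closure of its total space with $\{\varepsilon=0\}$.
It is induced by specialization in homology. It therefore commutes with
proper pushforward, smooth pullback, products, and cap product with Chern
classes.

\subsection{Period cycles}
The space $\tB$ is finite and flat over $B$, and $\tB^\circ\to B^\circ$ is
a principal $W$-bundle. So $\tB$ is reduced of pure dimension $b$, although
it may be singular or reducible. It has a single point $\tilde0$ over $0$.

Represent $\gamma$ by a $2$-cycle in a smooth $S_t$, and let $\Phi_\gamma$
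be the integral of $\Omega$ over the $3$-chain swept out by this cycle as
$t$ moves. Contraction with $\Omega$ is the isomorphism
$N_{S_t/X}\cong K_{S_t}$. Hence, up to a nonzero constant,
\begin{equation}\label{eq:chain}
\sigma_\gamma=d\Phi_\gamma\quad\text{locally on }\tB^\circ.
\end{equation}
So $\sigma_{\gamma*}[\tB]$ is Lagrangian. A limit of Lagrangian cycles is
Lagrangian, and the limit \eqref{eq:phi} is a normal cone. Thus
$\varphi_\gamma$ is well defined. It does not change if $\sigma_\gamma$ is
multiplied by a nonzero constant.

\section{Twisted sheaves}\label{sec:twisted}

\subsection{The moduli space}
Let $X'$ be the complement in $X$ of a point lying on none of the $S_t$.
Since $X'$ is a noncompact connected threefold, $H^3(X',L^{-1})=0$
\cite{Si}. Therefore $H^2(\OO_{X'})\to H^2(\OO_S)$ is surjective. Fix a
Stein cover $\{U_i\}$ of $X'$ and a vector space $\Xi$ of \v{C}ech
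$2$-cocycles mapping isomorphically onto $H^2(\OO_S)$. It maps
isomorphically onto $H^2(\OO_{S_t})$ for $t$ near $0$, so that
\[
T^*B=B\times\Xi.
\]

Given a complex space $Y$ and a map $\xi:Y\to\Xi$, a \emph{$\xi$-twisted
sheaf} on $X'\times Y$ consists of coherent sheaves on the $U_i\times Y$
and gluing isomorphisms whose composite on a triple overlap is
$\exp(2\pi i\,\xi_{ijk})$.

\begin{defn}
Let $\cM(Y)$ be the set of pairs $(\xi,\cF)$, up to isomorphism locally on
$Y$, where $\cF$ is a $Y$-flat $\xi$-twisted sheaf with proper support
whose fibres are torsion-free of rank one on members of $B$.
\end{defn}

The determinant of a local free resolution of $\cF$ defines a relative
effective Cartier divisor. Since $H^1(\OO_X)=0$, this divisor is $\cS_Y$
for a unique map $Y\to B$. Its equation annihilates $\cF$ wherever the
fibres are line bundles on their supports. It then annihilates $\cF$
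everywhere, since $\cF$ is flat with pure fibres. We obtain a map
\[
\phi=(\pi,\xi):\cM\longrightarrow B\times\Xi=T^*B,
\qquad \phi^{-1}(B\times0)=M.
\]

\begin{prop}
The functor $\cM$ is represented by a Hausdorff complex space.
\end{prop}

\begin{proof}
Let $(\xi,F)$ be a point over $t\in B$, and let $Z\subset S_t$ be the finite
set where $F$ is not locally free. Let $Y$ be a germ over $(B,t)$ with
maximal ideal $\mm$. We claim that deformations of $(\xi,F)$ on $\cS_Y$
correspond bijectively to collections of flat deformations of the germs
$F_z$, $z\in Z$.

Away from $Z$, a local deformation of $F$ is unique up to isomorphism.
Since $S_t$ is normal, the automorphism sheaf of any local deformation is
$1+\mm\OO_{\cS_Y}$, which the logarithm identifies with $\mm\OO_{\cS_Y}$.
Given deformations of the germs, lift the gluing maps of $F$. Their failure
to define a sheaf with constant twist $\xi$ is a class in
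$H^2(S_t,\mm\OO_{\cS_Y})=\mm\otimes\Xi$. Exactly one deformation of $\xi$
cancels this class. The gluing is then unique, because
$H^1(S_t,\mm\OO_{\cS_Y})=0$. This proves the claim.

Near $z$, the family $\cS\to B$ is pulled back from a projective family of
normal surfaces with $H^1(\OO)=H^2(\OO)=0$ whose central fibre is smooth
away from $z$. If $z$ is a smooth point, take $\mathbb P^2$. Otherwise
compactify the miniversal deformation in weighted projective space and
resolve the equisingular family of quotient singularities at infinity. The
local class group at $z$ is the class group of the affine quasi-homogeneous
surface. So $F_z$ extends to a rank one torsion-free sheaf $\overline F$ on
the central fibre, locally free away from $z$.

The argument of the claim, now with no obstruction, identifies deformations
of $F_z$ with deformations of $\overline F$. These are represented by the
relative moduli scheme of \cite{AK}. The fibre product over $B$ of these
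schemes, for $z\in Z$, therefore carries a universal deformation of
$(\xi,F)$. The same argument shows that it is universal at all nearby
points. These spaces glue to represent $\cM$.

Finally, let $F\not\cong F'$ lie in one fibre of $\phi$. Both are simple
and torsion-free of rank one, so $\Hom(F,F')$ or $\Hom(F',F)$ vanishes. By
semicontinuity this persists at nearby pairs. Hence the diagonal of $\cM$
is closed.
\end{proof}

\subsection{The main components}
Take logarithms of the gluing maps of a twisted line bundle on
$\tS_\lambda$. Their coboundary differs from the twist by an integral
cocycle. Since $H^1(\OO_{\tS_\lambda})=0$, this identifies the pairs
consisting of $\xi\in\Xi$ and a $\xi$-twisted line bundle with the classes
$\gamma\in H^2(\tS,\zz)$. The twist is $\sigma_\gamma(\lambda)$, and we fix
signs so that $\gamma=c_1$ when the twist vanishes. We get twisted line
bundles $\mathcal L_\gamma$ on $\widetilde{\cS}$.

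A flat family of rank one torsion-free sheaves on smooth surfaces is its
determinant tensored with the ideal of a flat family of points. Hence
\begin{equation}\label{eq:smooth}
\cM^\circ\times_B\tB=\coprod_{\gamma\in H^2(\tS,\zz)}\ \coprod_{k\ge0}
H_{\gamma,k},\qquad
H_{\gamma,k}=\Hilb^k(\widetilde{\cS}^\circ/\tB^\circ),
\end{equation}
and $\phi$ is given on $H_{\gamma,k}$ by $\sigma_\gamma$. In particular
$\cM^\circ$ is smooth. On a singular surface, the reflexive pullback of a
twisted sheaf to the resolution is a twisted line bundle. Thus
\begin{equation}\label{eq:small}
\phi(\cM\setminus\cM^\circ)\subset
\bigcup_\gamma\sigma_\gamma(\tB\setminus\tB^\circ),
\end{equation}
a countable union of analytic sets of dimension less than $b$.

The class group of $S$ is countable. So the sets $N_{P,n}$, which are
images of Quot schemes, partition $\pi^{-1}(0)$ into countably many closed
algebraic subsets. Each irreducible component lies in one of them, and they
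are therefore open. Fix $P$ and $n$. Since $N_{P,n}$ is compact and open in
its fibre, it has an open neighbourhood $\cN\subset\cM$ that is proper over
a neighbourhood $\cV$ of $(0,0)\in T^*B$, with central fibre $N_{P,n}$.
Then $\cN$ is open and closed in $\phi^{-1}(\cV)$, and its part over
$\xi=0$ is $M_{P,n}$.

\begin{lem}\label{lem:components}
After shrinking $\cV$, the space $\cN^\circ\times_B\tB$ is the union of the
parts over $\cV$ of the $H_{\gamma,k}$ with $\gamma\in\Gamma(P)$ and
$k=n-d(\gamma)\ge0$.
\end{lem}

\begin{proof}
We may assume that $\cN\times_B\tB$ has finitely many irreducible
components, all meeting the central fibre. If one of them meets
$H_{\gamma,k}$, then $\phi=\sigma_\gamma$ on it. Hence
$\sigma_\gamma(\tilde0)=0$, that is, $\gamma\in\Pic\tS$.

Now take any $\gamma\in\Pic\tS$, any $k\ge0$, and a branch of $\tB$ at
$\tilde0$. The part of $H_{\gamma,k}$ over a small representative of this
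branch is connected and maps into $\cV$. So it either lies over $\cN$ or
misses it. To decide which, choose a disc in the branch, with coordinate
$\tau$, centred at $\tilde0$ and otherwise contained in $\tB^\circ$. Choose
a section of $\Hilb^k(\widetilde{\cS}/\tB)$ over the disc, with ideal $I$.
Put $G=\mathcal L_\gamma\otimes I$, and let $\rho$ be the resolution map
over the disc.

The twisted sheaf $\rho_*G$ is flat over the disc. Its central fibre $F_0$
fits into an exact sequence
\[
0\to F_0\to\rho_*G_0\to R^1\rho_*G\xrightarrow{\ \tau\ }R^1\rho_*G
\to R^1\rho_*G_0\to0.
\]
So $F_0$ is torsion-free, and its hull agrees with $\gamma$ on the smooth
locus of $S$. As $R^1\rho_*G$ has finite length,
$\chi(F_0)=\chi(G_0)=\chi(\gamma)-k$. Thus $\rho_*G$ defines a disc in
$\cM$, whose centre lies in $N_{P,n}$ exactly when $\gamma\in\Gamma(P)$ and
$k=n-d(\gamma)$. Since $\cN$ is open and closed, the lemma follows.
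\end{proof}

\subsection{Obstructions}
The complex $R\mathcal Hom(\cF,\cF)$ on $X'\times Y$ is untwisted, and the
gerbe is defined over all of $\Xi$. So the usual deformation theory of flat
modules \cite[IV.3.1]{Il} applies relative to $\Xi$. Let $\Ob$ be the
relative $\Ext^2$ sheaf on $\cM$. The sheaves are simple and $K_X$ is
trivial, so the relative $\Ext^0$ and $\Ext^3$ are line bundles. Hence
$\Ob$ commutes with base change, and Serre duality gives
$\Ob\cong\Omega_{\cM/\Xi}$. A square-zero extension of $Y$ over $\Xi$ with
ideal $J$ has a natural obstruction class in $\Ob\otimes J$, which vanishes
exactly when the family extends locally.

The obstruction to changing the twist to first order in the direction
$\eta\in\Xi$ is, up to the factor $\pm2\pi i$,
\[
\kappa(\eta)=\eta\cdot\mathrm{id}_F\in\Ext^2_{X'}(F,F).
\]
Put $\cQ=\operatorname{coker}(\kappa:\Xi\otimes\OO_\cM\to\Ob)$.

\begin{lem}\label{lem:ks}
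\begin{enumerate}
\item At each point of $M$, Serre duality identifies $\kappa(\eta)$ with
$\pi^*\eta$, up to a fixed nonzero constant.
\item $\cQ|_{\cM^\circ}\cong\Omega_{\cM^\circ/B^\circ}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z$ be a smooth point of $S_t$ at which $F$ is locally free. The
map $H^2_z(\OO_{S_t})\to H^2(\OO_{S_t})$ is surjective, being dual to the
Taylor expansion of $2$-forms at $z$. So $\kappa(\eta)$ comes from a class
supported at $z$, and its pairing with $e\in\Ext^1_X(F,F)$ can be computed
near $z$, where $F\cong\OO_{S_t}$. It is the residue of $\eta$ against the
image of $e$ in $\mathcal Ext^1_X(\OO_{S_t},\OO_{S_t})=K_{S_t}$. This image
is $d\pi(e)$.

(2) On a smooth $S_t$ there is an exact sequence, valid in families,
\[
\Ext^2_{S_t}(F,F)\to\Ext^2_{X'}(F,F)\to\Ext^1_{S_t}(F,F\otimes K_{S_t})\to0.
\]
The first term is $H^2(\OO_{S_t})\cdot\mathrm{id}_F$. The last is dual to
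the tangent space of the Hilbert scheme.
\end{proof}

\section{The obstruction cone and the proof of Theorem \ref{thm:main}}
\label{sec:cone}

In this section $M$ stands for $M_{P,n}$. Embed it in a manifold
$\mathcal A$ that is smooth and proper over $B$, and put
$\bE=T^*\mathcal A|_M$. This bundle surjects onto $\Omega_M=\Ob|_M$. The
symmetric obstruction theory of $M$ \cite{Th,HT} defines an obstruction
cone $C\subset\bE$, and Behrend \cite[Section 4]{Be} proved that
\[
[C]=\CC(\nu_M).
\]
We compare $C$ with the normal cones of $\cN$. This is a version with
supports of the double degeneration in \cite{KKP}. As in \cite{CL}, cycles
are glued through the obstruction sheaf, so no global vector bundle on
$\cN$ is needed.

\subsection{Charts}
\begin{defn}
A \emph{chart} consists of the following data.
\begin{itemize}
\item An embedding over $\Xi$ of an open set $U\subset\cN$ into a domain of
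$A\times\Xi$, where $A$ is a vector space. We write $J$ for its ideal.
\item A holomorphic map $s(a,\xi)$ to a vector space $E$ with
$\dim E=\dim A$, whose components generate $J$.
\item A surjection $\beta:E\otimes\OO_U\to\Ob$ such that
$\beta(s)\in\Ob\otimes J/J^2$ is the obstruction to extending the universal
family to the first infinitesimal neighbourhood of $U$.
\end{itemize}
It is \emph{minimal} at $x\in U$ if $\partial_as(x)=0$.
\end{defn}

Pushing the infinitesimal neighbourhood out along $d$ gives a split
extension. Naturality of obstructions therefore shows that
$\beta\circ\partial_as=0$ and that $\beta\circ\partial_\xi s$ is a fixed
nonzero multiple of $\kappa$. Since $\dim\Ext^1=\dim\Ext^2$, we get at
every $x\in U$
\begin{equation}\label{eq:kernels}
\operatorname{im}\partial_as(x)=\ker\beta(x),\qquad
\operatorname{im}ds(x)=\ker\bigl(E\to\cQ(x)\bigr).
\end{equation}

\begin{lem}\label{lem:charts}
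Each $x\in\cN$ has a minimal chart. Near $x$, every chart is obtained from
it by adding a trivial summand $\mathrm{id}:\cc^l\to\cc^l$, changing
coordinates over $\Xi$, and replacing $(s,\beta)$ by $(gs,\beta g^{-1})$
for an invertible holomorphic matrix $g$.
\end{lem}

\begin{proof}
Take a minimal embedding over $\Xi$, let $E=\Ob(x)$, choose $\beta$, and
lift the obstruction class to $s\in E\otimes J$. The family extends over
the subspace defined by $J'=(s)+J^2$. This subspace therefore retracts onto
$U$ over $\Xi$, by a map $a\mapsto a+a'$ with the components of $a'$ in
$J$. For $f\in J$ we obtain $f+\partial_af\cdot a'\in J'$. By minimality
$\partial_af$ vanishes at $x$, so $J\subset(s)+\mm_xJ$. Nakayama's lemma
gives $J=(s)$.

In an arbitrary chart, use $l=\operatorname{rk}\partial_as(x)$ components
of $s$ as coordinates $a_2$, and subtract multiples of them from the other
components. Then $s=(s_1(a_1,\xi),a_2)$. Since $\beta\circ\partial_as=0$,
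this splits off a trivial summand.

Finally, consider two minimal charts. We may identify their embeddings.
Choose a matrix $g_0$ with $\beta'g_0=\beta$ on $U$. The obstruction
classes agree, so $s'-g_0s\in(\ker\beta')J$ modulo $J^2$. As $J=(s)$, we
can write $s'=gs$ with $\beta'g=\beta$ on $U$. The matrix $g$ is invertible
at $x$, because $\beta(x)$ and $\beta'(x)$ are isomorphisms.
\end{proof}

\subsection{A chain of degenerations}
For a rational number $\delta=j/i\ge1$, with $i,j$ positive integers,
define a cycle in $A\times\Xi\times E$ by
\[
D_\delta=\lim_{\tau\to0}\{(a,\eta,e):\tau^je=s(a,\tau^i\eta)\}.
\]
It has dimension $\dim E+b$ and lies over $M\times\Xi$. The substitution
$a\mapsto a+\tau^ja'$ shows that each of its components is invariant under
translation of $e$ by $\partial_as(a,0)a'$. By \eqref{eq:kernels}, it is
thus invariant fibrewise under $\ker\beta$.

Locally choose a surjection $\bE\to E$ over $\Ob$ and pull $D_\delta$ back.
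By this invariance, the preimage of each component is independent of the
choice, and smooth pullback preserves multiplicities. By Lemma
\ref{lem:charts}, the result is independent of the chart: a trivial summand
multiplies $D_\delta$ by $\cc^l$, and $g$ replaces it by $gD_\delta$. We
obtain global cycles $\bD_\delta$ in the bundle
$\bE\times\Xi\to M\times\Xi$.

We have
\[
\tau^{-1}s(a,\tau\eta)=\tau^{-1}s(a,0)+\partial_\xi s(a,0)\eta+O(\tau).
\]
By Lemma \ref{lem:ks}(1), $\bD_1$ is therefore the translate of
$[C\times\Xi]$ by a fixed nonzero multiple of $\pi^*\eta$. It meets the
zero section in
\[
K=\{(x,\eta)\in M\times\Xi:\pi^*\eta\in C\}.
\]
Write $0^!$ for refined intersection with the zero section, and
$p=\pi\times\mathrm{id}:M\times\Xi\to T^*B$. By \eqref{eq:push}, the set
$p(K)$ has dimension at most $b$, and
\begin{equation}\label{eq:start}
\CC(\pi_*\nu_M)=p_*0^!\bD_1\quad\text{in }H_{2b}(p(K)).
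\end{equation}
For $\delta>1$, the entire cycle $\bD_\delta$ lies over $K$. Indeed, if
$\tau^{-j}s(a,\tau^i\eta)$ stays bounded, then $\tau^{-i}s(a,\tau^i\eta)$
tends to zero. Let $u\in\cc^*$ act by scaling $\bE$.

\begin{lem}\label{lem:chain}
There are rational numbers $1=\delta_0<\dots<\delta_l$ such that, for
$\delta_m<\delta<\delta_{m+1}$,
\[
\lim_{u\to\infty}u\cdot\bD_{\delta_m}=\bD_\delta=
\lim_{u\to0}u\cdot\bD_{\delta_{m+1}}.
\]
For $\delta>\delta_l$, the cycle $\bD_\delta$ equals
$\bD_\infty:=\lim_{u\to\infty}u\cdot\bD_{\delta_l}$. In a chart this is
\begin{equation}\label{eq:iterated}
D_\infty=\lim_{\varepsilon\to0}
\{(a,\eta,e):(a,\varepsilon\eta,e)\in\mathfrak c\},
\end{equation}
where $\mathfrak c\subset U\times E$ is the cycle of the normal cone of $U$
in $A\times\Xi$.
\end{lem}

\begin{proof}
Since $M\to B$ is proper, finitely many relatively compact charts suffice,
and we may work in one of them. The assertion is clear if $s=0$ or
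$\Xi=0$. Otherwise principalize the ideals $(s)$ and $(\xi)$ by a proper
modification of the chart. In local coordinates $x$ upstairs,
\[
s=x^{\mathbf k}e_0(x),\qquad \xi=x^{\mathbf l}\eta_0(x),
\]
where the vectors $e_0$ and $\eta_0$ vanish nowhere. The graph of $(s,\xi)$
is the pushforward of a graph in the sum of the two line bundles spanned by
$e_0$ and $\eta_0$. Locally the latter is the algebraic variety
$\{y_1=x^{\mathbf k},\,y_2=x^{\mathbf l}\}$.

All the limits in question are thus pushforwards of limits of this variety
under scalings of $y_1$ and $y_2$. These are given by initial ideals of its
homogenized ideal. There are finitely many initial ideals, indexed by the
cones of a rational fan, and
$\operatorname{in}_{w'}\operatorname{in}_w=\operatorname{in}_{w+\epsilon w'}$
for small $\epsilon>0$ \cite[Proposition 1.13 and Chapter 2]{St}. Applied
on the two sides of a ray, this gives the first assertion. Applied to the
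weight $w$ that scales $y_1$ alone, it gives \eqref{eq:iterated}.
\end{proof}

\begin{prop}\label{prop:infty}
$0^!\bD_1=0^!\bD_\infty$ in $H_{2b}(K)$.
\end{prop}

\begin{proof}
The family $u\cdot\bD_1$ meets the zero section in $K$, and its limit at
$u=\infty$ lies over $K$. All the other families in Lemma \ref{lem:chain}
lie over $K$. So the refined intersection is constant along the chain.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
By \eqref{eq:start} and Proposition \ref{prop:infty}, it remains to compute
$p_*0^!\bD_\infty$. Write $\mathfrak c=\mathfrak c'+\mathfrak c''$, where
$\mathfrak c''$ consists of the components lying over
$\cN\setminus\cN^\circ$. This is compatible with changes of chart, and
\eqref{eq:iterated} gives a decomposition $\bD_\infty=\bD'+\bD''$ into
effective cycles.

The set $\phi(\cN\setminus\cN^\circ)$ is analytic by properness, and has
dimension less than $b$ by \eqref{eq:small}. So does its normal cone along
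$\xi=0$. The cycle $\bD''$ lies over this normal cone, and hence
$p_*0^!\bD''=0$.

Since $\cN^\circ$ is smooth, \eqref{eq:kernels} shows that $\mathfrak c'$ is
the closure of the bundle $\ker(E\to\cQ)$ over $\cN^\circ$, with
multiplicity one. Let $Y$ be the Nash blow-up of $\cQ$ on the closure of
$\cN^\circ$. It is proper over $\cN$ and contains $\cN^\circ$ as a dense
open set. The pullback of $\cQ$ modulo torsion is a vector bundle $\cQ'$ on
$Y$, and $\mathfrak c'$ is the pushforward of $\ker(E\to\cQ')$.

Let $Y_0\subset Y\times\Xi$ be the limit of the graphs of
$\xi/\varepsilon$. By \eqref{eq:iterated}, $\bD'$ is the pushforward of the
bundle $\ker(\bE\to\cQ')$ over $Y_0$. By excess intersection, $0^!\bD'$ is
the pushforward of $e(\cQ')\cap Y_0$. Specialization commutes with cap
product and proper pushforward, so
\[
p_*0^!\bD'=\lim_{\varepsilon\to0}\varepsilon^{-1}\cdot
\phi_*\bigl(e(\cQ')\cap[Y]\bigr).
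\]
The class $\phi_*(e(\cQ')\cap[Y])$ has degree $2b$ and is supported on the
$b$-dimensional set $\phi(Y)$. It is therefore a cycle, and its
multiplicities can be computed over $B^\circ$. There $\cQ'$ is the
cotangent bundle of the Hilbert schemes in \eqref{eq:smooth}, by Lemma
\ref{lem:ks}(2). These have even dimension. Lemma \ref{lem:components} and
the Gauss--Bonnet theorem give
\[
\phi_*\bigl(e(\cQ')\cap[Y]\bigr)=\frac1{|W|}\sum_{\gamma\in\Gamma(P)}
\chi\bigl(\Hilb^{n-d(\gamma)}(\tS)\bigr)\,\sigma_{\gamma*}[\tB].
\]
By \eqref{eq:phi}, the two sides of Theorem \ref{thm:main} have the same
characteristic cycle. \qed

\section{Root systems and the proof of Theorem \ref{thm:hilb}}
\label{sec:roots}

\subsection{The standard family}
Let $R$ be irreducible. Its singularity has a quasi-homogeneous equation
$f(x_1,x_2,x_3)$ of degree $h$, where the weights of the variables are
positive integers with sum $h+1$. Let $m_1,\dots,m_r$ be a monomial basis
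of the Milnor algebra. The miniversal family is
\[
F=f+\sum_it_im_i=0.
\]
Its base is $B_R=\hh/W$, and the $t_i$ are basic invariants of degrees
$d_i=h-\deg m_i$. Write $\varpi:\hh\to B_R$ for the quotient map. For
$\lambda\in\hh$, let $R_\lambda$ be the set of roots orthogonal to
$\lambda$, and $V_\lambda=R_\lambda^\perp$ the smallest flat containing
$\lambda$. The singular points of the fibre over $\varpi(\lambda)$
correspond to the components of $R_\lambda$, and the family is
simultaneously versal at them \cite{Sl}.

A vector $v\in Q$ is a $2$-cycle in the smooth fibres. Let $\Phi_v$ be the
integral of $dx=dx_1dx_2dx_3$ over a chain bounding it, and put
$\sigma_v=d\Phi_v$. Up to sign, its components are
\[
(\omega_i(\lambda),v)=\int_v\Res\frac{m_i\,dx}{F}.
\]
By simultaneous resolution, each $\omega_i:\hh\to\hh$ is holomorphic. It is
$W$-equivariant and homogeneous of degree $h+1-d_i$. The following use of
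Solomon's theorem also appears in \cite{Sh}.

\begin{lem}\label{lem:zeros}
$\sigma_v(\lambda)=0$ if and only if $v\perp V_\lambda$.
\end{lem}

\begin{proof}
By \cite{So}, the $\omega_i$ are combinations of the gradients of the $t_j$
with invariant coefficients. The determinant of the coefficient matrix has
degree $\sum_i(h+1-d_i)-\sum_j(d_j-1)=0$. It is nonzero, since the forms
$\Res(m_i\,dx/F)$ give a basis of the cohomology of the Milnor fibre
\cite{Br}. So the $\omega_i(\lambda)$ span the same space as the gradients
of the $t_j$ at $\lambda$. This space is $V_\lambda$, because
$\hh/W(R_\lambda)\to\hh/W$ is \'etale at $\lambda$.
\end{proof}

To use this model we need to normalize the volume form. The next lemma is a
form of Garay's isochore versality theorem \cite{Ga}, and we include a
proof.

\begin{lem}\label{lem:volume}
A versal family of hypersurface germs of type $R$ in a threefold with a
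volume form is induced from $(\{F=0\},dx)$ by a submersion to $B_R$,
compatibly with the volume forms.
\end{lem}

\begin{proof}
By ordinary versality we may assume that the base is $B_R\times B'$, the
family is $\{F=0\}$, and the relative volume form is $g\,dx$ for a unit
$g$. Join $g$ to $1$ by $g_\tau=\exp(\tau\log g)$, and regard $\tau$ as
another base parameter. By Moser's argument it suffices to solve, locally
in $\tau$,
\[
L_\zeta(g_\tau dx)=-\partial_\tau g_\tau\,dx.
\]
Here $\zeta$ must be projectable to $B_R$, tangent to $\{F=0\}$, and zero
at the origin, and all forms are relative.

The module $H=\Omega^3/d(F\Omega^2)$ is isomorphic through $d$ to
$\Omega^2_{\{F=0\}}/d\Omega^1_{\{F=0\}}$. It is therefore finite over the
local ring of the base \cite{Gr}. Its fibre is $\Omega^3/d(f\Omega^2)$,
which is the Milnor algebra because $f$ is quasi-homogeneous.

Let $\mathcal E$ be the weighted Euler field in $x$. The function
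$m_i\mathcal EF-hm_iF$ vanishes at $t=0$. By the preparation theorem it is a
combination of the $\partial_{x_k}F$ and the $m_j=\partial_{t_j}F$, with
coefficients vanishing at $t=0$, those of the $m_j$ depending only on $t$.
So $m_i\mathcal E$ extends to a projectable field $\zeta_i$ with
$\zeta_iF=hm_iF$ that vanishes at the origin. The class of
$L_{\zeta_i}(g_\tau dx)$ in the Milnor algebra is
$(\mathcal E+h+1)(g_\tau m_i)$. These classes form a basis, so the
$L_{\zeta_i}(g_\tau dx)$ generate $H$. Finally, each element of
$d(F\Omega^2)$ is the Lie derivative of $g_\tau dx$ along a vertical field
divisible by $F$. This solves the equation.
\end{proof}

\subsection{Period multiplicities of vanishing cycles}
Define $\varphi_v$ on $B_R$ by \eqref{eq:phi}, with $\tB=\hh$.

\begin{prop}\label{prop:mult}
For every $v\in Q$,
\[
(-1)^r\varphi_v(0)=c_R(v):=\sum_{V\ \mathrm{flat},\ V\perp v}
\mu(V)(h+1)^{\dim V}.
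\]
\end{prop}

\begin{proof}
We use induction on $r$. Let $a_v(\lambda)$ be the contribution of the germ
$(\hh,\lambda)$ to the value of $(-1)^r\varphi_v$ at $\varpi(\lambda)$.
Then $(-1)^r\varphi_v=\varpi_*a_v$.

\emph{Step 1: the values away from the origin.}
Let $\lambda\ne0$. If $v\not\perp V_\lambda$, then $a_v(\lambda)=0$ by Lemma
\ref{lem:zeros}. Otherwise $v=\sum v_j$, where $v_j$ lies in the root
lattice of the component $R_j$ of $R_\lambda$, and
$\Phi_v=\sum\Phi_{v_j}$. Apply Lemma \ref{lem:volume} at each singular
point. The differentials of the resulting maps to the $B_{R_j}$ are the
Kodaira--Spencer maps, so their product is a submersion. Thus near
$\lambda$ the map $\sigma_v$ is the product of the standard maps
$\sigma_{v_j}$ and a zero section. By induction,
$a_v(\lambda)=\prod_jc_{R_j}(v_j)$.

To rewrite this, consider the quadratic form
$\Delta_\lambda=\sum_{\alpha\in R_\lambda^+}(\alpha,\cdot)^2$. This is the
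$W$-Laplacian of $R_\lambda$, used for related identities by Chapuy and
Douvropoulos \cite{CD}. It vanishes on $V_\lambda$, and on the span of
$R_j$ it is the inner product times the Coxeter number $h_j$. We regard its
restriction to a flat $V$ as an operator on $V$. The flats containing
$\lambda$ are the sums $V=V_\lambda\oplus\bigoplus_jV_j$, with $V_j$ a flat
of $R_j$. For these,
\[
\mu(V)=\prod_j\mu(V_j),\qquad
{\det}_V(1+\Delta_\lambda)=\prod_j(h_j+1)^{\dim V_j}.
\]
Hence $a_v$ agrees away from the origin with the function
\[
\hat a_v(\lambda)=\sum_{V\ni\lambda,\ V\perp v}
\mu(V)\,{\det}_V(1+\Delta_\lambda),
\qquad\text{for which }\hat a_v(0)=c_R(v).
\]

\emph{Step 2: a linear functional.}
Let $U$ be a representation of $\cc^*$ with positive weights $w_i$. Let
$\cc^*$ act on $T^*U$ with weights $w_i$ on the base and $h+1-w_i$ on the
fibre. For an invariant constructible function $\alpha$, the equivariant
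class of $\CC(\alpha)$ is an element of
$H^{2\dim U}_{\cc^*}(\mathrm{pt})=\zz$. Let $I(\alpha)$ be this integer
divided by $\prod w_i$.

Thus $I(\alpha)$ is the localized integral over $U$ of the intersection of
$\CC(\alpha)$ with the zero section; it is a specialization of Ohmoto's
equivariant Chern class \cite{Oh}. The diagram \eqref{eq:push} is
equivariant, and in top degree equivariant homology is the group of cycles.
So $I$ is invariant under pushforward by finite equivariant maps. For a
flat $V$ this gives
\begin{equation}\label{eq:Iflat}
I(\varpi_*1_V)=I(1_V)=(-h)^{\dim V}.
\end{equation}

The map $\sigma_v:\hh\to T^*B_R$ is finite and equivariant. By
localization, the class of $\sigma_{v*}[\hh]$ is
$\prod_id_i(h+1-d_i)$. The limit \eqref{eq:phi} preserves this class.
Therefore
\begin{equation}\label{eq:Ia}
I(\varpi_*a_v)=(-1)^r\prod_i(h+1-d_i)=(-1)^r\prod_i(d_i-1)=\mu(\{0\}).
\end{equation}
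Here we used the symmetry of the exponents and the identity
$\sum_V\mu(V)x^{\dim V}=\prod_i(x-d_i+1)$ \cite{OT}.

\emph{Step 3: the value at the origin.}
Fix a flat $V$. For a flat $V'\subset V$, let $p_V(V')$ be the sum of the
Gram determinants of the restrictions to $V$ of those sets
$\Sigma\subset R^+$ with $V\cap\Sigma^\perp=V'$. For $\lambda\in V$, such a
set lies in $R_\lambda$ exactly when $\lambda\in V'$. The Cauchy--Binet
formula gives
\[
{\det}_V(x+\Delta_\lambda)=\sum_{V'\subset V}p_V(V')\,x^{\dim V'}\,
1_{V'}(\lambda).
\]
Use this first with $x=1$, then apply \eqref{eq:Iflat}, and use it again
with $x=-h$ and $\lambda=0$:
\[
I(\varpi_*\hat a_v)=\sum_{V\perp v}\mu(V)\sum_{V'\subset V}
p_V(V')(-h)^{\dim V'}=\sum_{V\perp v}\mu(V)\,{\det}_V(-h+\Delta_0).
\]
Since $\Delta_0=h$, only $V=\{0\}$ contributes. Comparing with
\eqref{eq:Ia}, we find $I(\varpi_*(a_v-\hat a_v))=0$. By Step 1 the
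function $a_v-\hat a_v$ is supported at the origin, and
$I(1_{\{0\}})=1$. Hence $a_v(0)=\hat a_v(0)=c_R(v)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:hilb}}
We work modulo $q^{N+1}$ for an arbitrary $N$. Let $X$ be a smooth quintic
and $L=\OO_X(d)$ with $d\gg0$. By finite determinacy and Bertini's theorem,
some $S\in|L|$ has exactly one singular point $o$, of type $R$. For large
$d$ the linear system is versal at $o$, and every subscheme of length
$n\le N$ imposes independent conditions on it.

For such a subscheme $Z\subset S$ we have
$\Ext^1_S(I_Z,\OO_S)=H^1(S,I_Z\otimes L)^*=0$ and
$\Hom(I_Z,\OO_S)=\cc$. So the inclusion $I_Z\subset\OO_S$ extends, uniquely
up to a scalar, over every deformation of the sheaf. Thus
$\Hilb^n(\cS/B)\to M$ is \'etale. It maps $\Hilb^n(S)$ bijectively onto
$N_{\OO_S,n}$. The map $\Hilb^n(\cS/B)\to\Hilb^n(X)$ is smooth of relative
dimension $b-n$. Therefore
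\[
\nu_M(I_Z)=(-1)^{b-n}\nu_{\Hilb^n(X)}(Z),
\]
as in \cite[Theorem B]{Sh}.

For $P=\OO_S$ we have $\Gamma(P)=Q$ and $d(v)=(v,v)/2$. By
\eqref{eq:chain}, Lemma \ref{lem:volume} and Proposition \ref{prop:mult},
the period multiplicity of $v$ at $0\in B$ is $(-1)^bc_R(v)$. Corollary
\ref{cor:main} becomes
\[
\sum_n\chi\bigl(\Hilb^n(S),\nu_{\Hilb^n(X)}\bigr)(-q)^n
=\prod_{k\ge1}(1-q^k)^{-\chi(\tS)}\cdot
\frac1{|W|}\sum_{v\in Q}c_R(v)\,q^{(v,v)/2}.
\]
The last factor is $\theta_R(q)$.

The Behrend function depends only on the analytic germ and is
multiplicative over disjoint supports. At a subscheme of $S\setminus\{o\}$,
the scheme $\Hilb^n(X)$ is smooth of dimension $3n$. So the left side is
the series of Theorem \ref{thm:hilb} multiplied by
$\prod_k(1-q^k)^{-\chi(S\setminus\{o\})}$. Since
$\chi(\tS)-\chi(S\setminus\{o\})=r+1$, the theorem follows. \qed

\section{An example}\label{sec:example}
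Take $R=D_5$, so that $h=8$ and $|W|=1920$. The nonempty parabolic
subsystems, their numbers, and the values of $\mu$ are as follows.
\[
\begin{array}{c|cccccc}
\text{type}&A_1&A_2&2A_1&A_3&A_2+A_1&3A_1\\\hline
\text{number}&20&40&70&50&80&60\\
\mu&-1&2&1&-6&-2&-1
\end{array}
\]
\[
\begin{array}{c|ccccc}
\text{type}&A_4&D_4&A_3+A_1&A_2+2A_1&D_5\\\hline
\text{number}&16&5&20&40&1\\
\mu&24&45&6&2&-420
\end{array}
\]
Theorem \ref{thm:hilb} gives
\begin{align*}
1920\,\theta_{D_5}={}&9^5-20\cdot9^4\,\Theta_{A_1}
+9^3\bigl(80\,\Theta_{A_2}+70\,\Theta_{A_1}^2\bigr)\\
&-9^2\bigl(300\,\Theta_{A_3}+160\,\Theta_{A_2}\Theta_{A_1}
+60\,\Theta_{A_1}^3\bigr)\\
&+9\bigl(384\,\Theta_{A_4}+225\,\Theta_{D_4}+120\,\Theta_{A_3}\Theta_{A_1}
+80\,\Theta_{A_2}\Theta_{A_1}^2\bigr)-420\,\Theta_{D_5}.
\end{align*}
Thus $\theta_{D_5}=1-5q+6q^2+6q^3-13q^4+\cdots$, and the weighted series
of the surface $x^2+y^2z+z^4=0$ begins
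\[
1+q+3q^2+5q^3+10q^4+\cdots.
\]

In ranks one and two the theorem reads
\[
\theta_{A_1}=\frac{3-\Theta_{A_1}}2=1-\sum_{j\ge1}q^{j^2},\qquad
\theta_{A_2}=\frac{8-6\,\Theta_{A_1}+\Theta_{A_2}}3.
\]
The first formula is \cite[Theorem D]{Sh}. By the second, the weighted
series exceeds the topological series of \cite{GNS} by
$4q^{12}+20q^{13}+\cdots$. Both coefficients agree with the fixed point
calculation in \cite[Section 6.5]{Sh}.

\begin{thebibliography}{GNS}

\bibitem[AK]{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard
scheme}, Adv. Math. 35 (1980).

\bibitem[Be]{Be} K.~Behrend, \emph{Donaldson--Thomas type invariants via
microlocal geometry}, Ann. of Math. 170 (2009).

\bibitem[Br]{Br} E.~Brieskorn, \emph{Die Monodromie der isolierten
Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970).

\bibitem[CL]{CL} H.-L.~Chang and J.~Li, \emph{Semi-perfect obstruction
theory and Donaldson--Thomas invariants of derived objects}, Comm. Anal.
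Geom. 19 (2011).

\bibitem[CD]{CD} G.~Chapuy and T.~Douvropoulos, \emph{Counting chains in
the noncrossing partition lattice via the $W$-Laplacian}, J. Algebra 602
(2022).

\bibitem[DM]{DM} F.~Denef and G.~Moore, \emph{Split states, entropy
enigmas, holes and halos}, JHEP 11 (2011), 129.

\bibitem[GSY]{GSY} D.~Gaiotto, A.~Strominger and X.~Yin, \emph{The M5-brane
elliptic genus: modularity and BPS states}, JHEP 08 (2007), 070.

\bibitem[Ga]{Ga} M.~Garay, \emph{An isochore versal deformation theorem},
Topology 43 (2004).

\bibitem[GS]{GS} A.~Gholampour and A.~Sheshmani, \emph{Donaldson--Thomas
invariants of 2-dimensional sheaves inside threefolds and modular forms},
arXiv:1309.0050.

\bibitem[GST]{GST} A.~Gholampour, A.~Sheshmani and R.~P.~Thomas,
\emph{Counting curves on surfaces in Calabi--Yau 3-folds}, arXiv:1309.0051.

\bibitem[G\"o]{Go} L.~G\"ottsche, \emph{The Betti numbers of the Hilbert
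scheme of points on a smooth projective surface}, Math. Ann. 286 (1990).

\bibitem[Gr]{Gr} G.-M.~Greuel, \emph{Der Gau\ss--Manin-Zusammenhang
isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann.
214 (1975).

\bibitem[GNS]{GNS} \'A.~Gyenge, A.~N\'emethi and B.~Szendr\H{o}i,
\emph{Euler characteristics of Hilbert schemes of points on simple surface
singularities}, Eur. J. Math. 4 (2018).

\bibitem[HT]{HT} D.~Huybrechts and R.~P.~Thomas,
\emph{Deformation-obstruction theory for complexes via Atiyah and
Kodaira--Spencer classes}, Math. Ann. 346 (2010).

\bibitem[Il]{Il} L.~Illusie, \emph{Complexe cotangent et d\'eformations I},
Lecture Notes in Math. 239, Springer, 1971.

\bibitem[JKS]{JKS} J.~Jelisiejew, M.~Kool and R.~Schmiermann,
\emph{Behrend's function is not constant on $\Hilb^n(\cc^3)$}, Geom. Topol.

\bibitem[Ji]{Ji} Y.~Jiang, \emph{Local monodromy, Behrend function and
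Hilbert scheme of points on $\cc^3$}, arXiv:2609.22469.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Springer, 1990.

\bibitem[KKP]{KKP} B.~Kim, A.~Kresch and T.~Pantev, \emph{Functoriality in
intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl.
Algebra 179 (2003).

\bibitem[Na]{Na} H.~Nakajima, \emph{Euler numbers of Hilbert schemes of
points on simple surface singularities and quantum dimensions of standard
modules of quantum affine algebras}, Kyoto J. Math. 61 (2021).

\bibitem[Oh]{Oh} T.~Ohmoto, \emph{Equivariant Chern classes of singular
algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc.
140 (2006).

\bibitem[OT]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes},
Springer, 1992.

\bibitem[Sh]{Sh} A.~Sheshmani, \emph{Surface sheaves on Calabi--Yau
threefolds III. Behrend weights on singular sections and the period
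identity}, arXiv:2612.11202.

\bibitem[Si]{Si} Y.-T.~Siu, \emph{Analytic sheaf cohomology groups of
dimension $n$ of $n$-dimensional noncompact complex manifolds}, Pacific J.
Math. 28 (1969).

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple
algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[So]{So} L.~Solomon, \emph{Invariants of finite reflection groups},
Nagoya Math. J. 22 (1963).

\bibitem[St]{St} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes},
Amer. Math. Soc., 1996.

\bibitem[Th]{Th} R.~P.~Thomas, \emph{A holomorphic Casson invariant for
Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom.
54 (2000).

\end{thebibliography}
\end{document}
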